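\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\negl}{O(\eps^\infty)}
\allowdisplaybreaks[1]

\begin{document}

\title{Trail formation in a chemotaxis system modeling ant foraging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
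We prove that trails form in Amorim's chemotaxis model of ant foraging, a behavior so far observed only numerically. The ants live in a bounded planar arena with a small renewable food patch. We work in a singular regime where homing is accurate, the pheromone hardly diffuses and food is picked up quickly. The deposition rate is assumed to decrease toward the nest, in the sense of an explicit differential inequality. If the colony is large, then every solution, whatever its initial data, concentrates after an explicit time near a single curve joining the nest to the food, and stays there forever. The foragers travel up this curve, and food is delivered at the asymptotically optimal rate. If the colony is small, the delivery rate tends to zero. The proof rests on an elliptic inequality, valid at each time, which makes the pheromone a Lyapunov function for the foragers.
\end{abstract}

{\small\noindent{\bf Math.~Subject Classification.} 92C17, 92D50, 35B40, 35B25, 35K51, 60J60.}

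\section{Introduction}

An ant that has found food carries it home and marks the ground on its way. Its nestmates are attracted by the marks, reach the food, and add marks of their own. A colony that was scattered over its territory can in this way end up on a narrow two-way road. Two experimental facts will matter here. Small colonies fail to organize, and trails appear only above a certain colony size \cite{BSR}. Moreover, at least in some species, returning ants mark less and less as they approach the nest \cite{BDG}.

Many models reproduce trails in simulations; see \cite{Am,BDM,RLKB,Ry} among others. The rigorous results we know of concern well-posedness, or patterns in models where the ants carry a direction of motion \cite{BRT,BBW,FF}. For such a model on the torus, with neither nest nor food, Rakotomalala and de Wit study the attractor and the instability of the uniform state \cite{RW1}, and construct stationary lanes \cite{RW2}. We are not aware of a PDE model for which all solutions have been shown to build a trail between a nest and a food source.

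We consider the model introduced by Amorim \cite{Am}, with a renewable food source:
\begin{equation}\label{RF}\tag{\bf RF}
\left\{\begin{aligned}
&\partial_t u-\Delta u+\nabla\cdot(u\,\chi\nabla p)=-uc+wN,\\
&\partial_t w-D_w\Delta w+\nabla\cdot(w\nabla v)=uc-wN,\\
&\partial_t p-D_p\Delta p=Pw-\delta p.
\end{aligned}\right.
\end{equation}
It is set in a bounded domain $\Omega\subset\RR^2$, with the no-flux conditions
\begin{equation}\label{BC}
\nabla u\cdot\nn=(D_w\nabla w-w\nabla v)\cdot\nn=\nabla p\cdot\nn=0\qquad\text{on }\partial\Omega.
\end{equation}
The unknowns are the densities $u$ of foragers and $w$ of returning ants, and the pheromone concentration $p$. The environment is described by
\begin{itemize}
\item the rate $c(x)$ at which foragers pick up food, and the rate $N(x)$ at which returning ants unload it at the nest;
\item the homing velocity $\nabla v(x)$, which only the returning ants follow;
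\item the deposition rate $P(x)$ and the evaporation rate $\delta$ of the pheromone.
\end{itemize}
The size of the colony, $m_o=\int_\Omega(u+w)\ud x$, is conserved.

Alonso, Amorim and Goudon \cite{AAG} proved global well-posedness and boundedness in dimension two for two versions of this model. One has an exhaustible food source, and the other has a renewable source and an elliptic pheromone equation. Their estimates do not distinguish the parameters for which trails appear from those for which they do not. Amorim \cite[\S3.1]{Am} points this out and asks for rigorous estimates of the parameter ranges that allow trail formation. His simulations also suggest that trails make foraging efficient, and that the decrease of $P$ toward the nest tells the foragers which way to go.

We answer this question for \eqref{RF} in a singular regime with $D_w=\eps\to0$. The structural assumption is the \emph{polarity condition}
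\begin{equation}\label{Pol}\tag{\bf P}
\Delta v+N-\nabla v\cdot\nabla\log P>\delta\qquad\text{in }\overline\Omega .
\end{equation}
When $D_w=0$, the left-hand side is the rate at which $\log(Pw)$ decreases along a homing path. So \eqref{Pol} says that the fresh marks of a returning cohort are weaker than what is left of the marks it made earlier, closer to the food. Under this condition we prove the following.
\begin{itemize}
\item If $\chi m_o\ge\eps^{-3}$ (and $\chi m_o$ is not too large compared with $1/D_p$), every solution ends up on a trail of width $\eps^{1/2-}$, and food is delivered at the largest possible rate.
\item If $\chi m_o\le\eps^{3}$, the delivery rate per ant is $O(1/|\log\eps|)$ for every solution.
\end{itemize}
The returning ants follow a thin path simply because $D_w$ and the food patch are small. The content of the first statement is that the foragers, which know nothing about $v$, are all recruited onto this path and follow it in the right direction.

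The obstacle to such a result is that strong chemotaxis can also trap. A local maximum of $p$ away from the food can hold the foragers for a very long time; a similar ``camping'' phase appears in the model of \cite{MP}. We know of no energy functional for \eqref{RF}, and the harvest may fluctuate strongly in time, so such maxima must be excluded for every possible history of the colony. Our main observation is that, under \eqref{Pol}, a non-diffusing pheromone is at each time a strict subsolution of a fixed \emph{elliptic} operator outside the food; see \eqref{key}. This single inequality yields the Lyapunov functions that drive the foragers along the trail. The gain in efficiency is in the spirit of the results of Kiselev, Nazarov, Ryzhik and Yao \cite{KNRY} (see also \cite{AKY}) on reactions accelerated by chemotaxis. There the target emits the signal. Here it emits nothing, and the searchers must create and maintain the signal themselves.

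Section \ref{S2} contains the hypotheses and the statements. In Section \ref{S3} we estimate the pheromone field produced by an arbitrary harvest. In Section \ref{S4} we follow a forager in such a field, first along the trail and then from an arbitrary point of the arena. The theorems are proved in Section \ref{S5}.

\section{Notations, hypotheses and main results}\label{S2}

The arena $\Omega$ is bounded, connected and smooth, and the food is centered at $0\in\Omega$. We denote by $\gamma_y$ the solution of $\dot\gamma_y=\nabla v(\gamma_y)$ with $\gamma_y(0)=y$, and we write $\gamma=\gamma_0$.

\medskip\noindent{\bf Main hypotheses.}
\begin{itemize}
\item[\it(i)] $v,N,P\in C^\infty(\overline\Omega)$, $N\ge0$, $P>0$, $\delta>0$, and $\nabla v\cdot\nn<0$ on $\partial\Omega$.
\item[\it(ii)] $N$ vanishes near $0$, and $\gamma(\sigma)$ converges as $\sigma\to\infty$ to a nondegenerate local maximum $x_N$ of $v$.
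\item[\it(iii)] The polarity condition \eqref{Pol} holds.
\end{itemize}
No symmetry or convexity is assumed, and $\Omega$ may contain obstacles. If $\Delta v+N>\delta$ at the critical points of $v$, then \eqref{Pol} holds for $P=e^{-kv}$ with $k$ large. Note that \eqref{Pol} implies $N(x_N)>\delta$, so that $x_N\ne0$ and $\nabla v(0)\neq0$. We set
\[
\Gamma=\gamma([0,\infty))\cup\{x_N\},\qquad
S(\sigma)=\exp\Big(-\int_0^\sigma N(\gamma(\sigma'))\ud\sigma'\Big),\qquad
\tau_\star=\int_0^\infty S(\sigma)\ud\sigma .
\]
Thus $\Gamma$ is a simple arc from the food to the nest, and $\tau_\star<\infty$ is the mean time needed to bring a load home along it.

\medskip\noindent{\bf The regime.} Fix $\beta\ge51$ and $\theta\in(0,1/2)$. For small $\eps>0$ we assume
\begin{equation}\label{Reg}
D_w=\eps,\qquad D_p=\eps^\beta,\qquad c=c_o\mathbf 1_F,\qquad F=B(0,\sqrt\eps),\qquad c_o\ge D_p^{-4}.
\end{equation}
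We write $\ell=\log(1/\eps)$ and $\cT=\{x:\operatorname{dist}(x,\Gamma)<\eps^\theta\}$.

\medskip\noindent{\bf Solutions.} The initial data $u_o,w_o\in L^\infty(\Omega)$ and $p_o\in W^{1,\infty}(\Omega)$ are nonnegative, with $m_o>0$, and otherwise arbitrary. They generate a unique global nonnegative solution. Indeed, a local solution is given by the usual fixed point argument. Since $uc$ is bounded in $L^1$, heat semigroup estimates bound successively $w$ in $L^4$, $\nabla p$ in $L^\infty$, and $u,w$ in $L^\infty$, on bounded time intervals. For $t>0$, the functions $u,w$ are locally in the parabolic Sobolev spaces $W^{2,1}_m$, $m<\infty$, and $p$ is classical.

The first equation of \eqref{RF} is the forward equation of a reflected diffusion with drift $\chi\nabla p$, created at rate $wN$ and killed at rate $c$. This gives a meaning to the path of a forager. Finally, we set
\[
T_\star=\frac{\ell^3}{\eps}+\frac1\delta\log\Big(1+\frac{\|w_o\|_\infty+\|p_o\|_\infty}{m_o}\Big).
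\]

\begin{theorem}[Trail formation]\label{T1}
Assume the main hypotheses. There exist $\eps_o,C>0$, depending only on $\Omega,v,N,P,\delta,\beta,\theta$, with the following property. Let $\eps\le\eps_o$, let \eqref{Reg} hold, and let
\[
\eps^{-3}\le\chi m_o\le D_p^{-1/17}.
\]
Then every solution of \eqref{RF}--\eqref{BC} satisfies, for all $t\ge T_\star$:
\begin{itemize}
\item[(i)] \emph{The colony is on the trail:}
\[
\int_\Omega u(t)\ud x+\int_{\Omega\setminus\cT}w(t)\ud x\le Cm_o\,\eps\ell^2 .
\]
\item[(ii)] \emph{The foragers follow the trail.} Among the foragers created during $[t,t+1]$, those which visit $\overline\Omega\setminus\cT$ before picking up food have total mass at most $Cm_o\eps^2$.
\item[(iii)] \emph{The traffic is steady.} For every $\varphi\in C(\overline\Omega)$,
\[
\frac1{m_o}\int_\Omega\varphi\,w(t)\ud x\longrightarrow\frac1{\tau_\star}\int_0^\infty\varphi(\gamma(\sigma))S(\sigma)\ud\sigma\qquad\text{as }\eps\to0,
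\]
uniformly with respect to $t\ge T_\star$, $\chi$, $c_o$ and the initial data. In particular, the delivery rate $\int_\Omega Nw(t)\ud x$ equals $m_o(1/\tau_\star+o(1))$.
\end{itemize}
\end{theorem}

\begin{theorem}[Small colonies]\label{T2}
Assume the main hypotheses and \eqref{Reg}, and let $0\le\chi m_o\le\eps^3$. With $\eps_o$ and $C$ as above, every solution satisfies, for $\eps\le\eps_o$, $t\ge T_\star$ and $T>0$,
\[
\frac1T\int_t^{t+T}\!\!\int_\Omega Nw\ud x\ud t'\le m_o\Big(\frac C\ell+\frac1T\Big).
\]
\end{theorem}

\begin{remark}
The rate $m_o/\tau_\star$ is optimal. The motion of a returning ant does not depend on $u$ or $p$, and on bounded time intervals it converges to $\gamma$ as $\eps\to0$. By Fatou's lemma, a return trip lasts at least $\tau_\star-o(1)$ on average. Hence, however the foragers move, the long time average of the delivery rate is at most $m_o(1/\tau_\star+o(1))$.
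\end{remark}

\begin{remark}
The exponents in \eqref{Reg} come from crude estimates and are surely far from sharp. They express that pheromone diffusion is negligible and that loading is nearly instantaneous. We prove nothing in the range $\eps^3<\chi m_o<\eps^{-3}$, nor for exhaustible or competing food sources, and we do not claim that \eqref{Pol} is necessary.
\end{remark}

\noindent{\bf Conventions.} Dividing $(u,w,p)$ by $m_o$ replaces $\chi$ by $\chi m_o$, so from now on $m_o=1$. The parameter $\eps$ is small, and $C$ denotes constants that depend only on the quantities listed in Theorem \ref{T1}. A quantity is \emph{negligible}, written $\negl$, if for every $m$ it is bounded by $C_m\eps^m$, with $C_m$ depending only on $m$ and the same quantities. We write
\[
D=D_p,\quad \rho=\sqrt\eps,\quad d(x)=|x|-\rho,\quad \nu(x)=\frac x{|x|},\quad k_s(x)=\frac{e^{-|x|^2/4s}}{4\pi s}.
\]

\section{Analysis of the pheromone field}\label{S3}

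The estimates of this section hold for every $\chi\ge0$. All we use about the harvest $f=uc$ is that it is nonnegative and supported in $\overline F$, and that $J(t)=\int_\Omega f(t,x)\ud x$ satisfies
\begin{equation}\label{J}
J(t)\le c_o,\qquad\int_0^te^{-\delta\tau/2}J(t-\tau)\ud\tau\le C .
\end{equation}
The second bound holds because integrating the equation for $w$ gives $\int_t^{t+1}J\le1+\|N\|_\infty$.

Extend $v$ and $\log P$ to functions in $C_c^\infty(\RR^2)$. Extend $N$ to a smooth function, constant near infinity, and so large away from $\overline\Omega$ that \eqref{Pol} holds on $\RR^2$. Let $\cL w=\eps\Delta w-\nabla\cdot(w\nabla v)-Nw$. Then
\begin{equation}\label{conj}
P\cL(\omega/P)=\eps\Delta\omega+\bb\cdot\nabla\omega-\mu\omega,
\end{equation}
where
\[
\bb=-\nabla v-2\eps\nabla\log P,\qquad\mu=\Delta v+N-\nabla v\cdot\nabla\log P-\eps P\Delta(1/P).
\]
By \eqref{Pol} there is a fixed $\kappa>0$ such that $\mu\ge\delta+\kappa$. The maximum principle then gives
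\begin{equation}\label{decay}
\|Pe^{\sigma\cL}\phi\|_\infty\le e^{-(\delta+\kappa)\sigma}\|P\phi\|_\infty .
\end{equation}

\subsection{The trace left by one ant}

Let $G(\sigma,x,y)$ be the fundamental solution of $\partial_\sigma-\cL$ on $\RR^2$. Set
\[
g_0=e^{\delta\sigma}P(x)G(\sigma,x,y),\qquad g_a=k_a*g_0\quad(a>0).
\]
Convolutions and gradients act on $x$. In this subsection $y\in F$, $x\in\overline\Omega$, $a\ge0$, and
\[
s=a+\eps\sigma,\qquad z=x-\gamma_y(\sigma).
\]

\begin{lemma}\label{Lker}
We have $|\gamma_y(\sigma)-\gamma(\sigma)|\le C\rho$ for all $\sigma\ge0$. Furthermore:
\begin{itemize}
\item[(a)] $g_a\le Ce^{C\sigma}s^{-1}e^{-|z|^2/Cs}+\mathbf 1_{\{\sigma\ge1\}}\negl$ for $\sigma\le\ell^2$, and $g_a\le C\eps^{-1}e^{-\kappa\sigma}$ for $\sigma\ge1$.
\item[(b)] $g_a=k_s(x-y)A_a(x)$, where $A_a>0$ satisfies
\[
|\nabla^jA_a|\le C\Big(\frac{1+\sigma}\eps\Big)^jA_a\quad(j\le3),\qquad
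\Big|\nabla\log A_0-\frac{\nabla v}{2\eps}\Big|\le C\Big(1+\frac\sigma\eps\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\varrho>0$ such that $v$ is concave on $B(x_N,2\varrho)$, and $\sigma_1\ge1$ such that $\gamma(\sigma_1)\in B(x_N,\varrho/2)$. The gradient flow of a concave function does not increase distances. Together with Gr\"onwall's lemma on $[0,\sigma_1]$, this proves the first claim, and shows that $\gamma_y(\sigma)\in B(x_N,\varrho)$ for $\sigma\ge\sigma_1$.

(a) Let $L$ be the Lipschitz constant of $\nabla v$. Define $\alpha(\sigma)$ by $\alpha(0)=0$, $\dot\alpha=1+2L\alpha$ on $(0,\sigma_1)$, and $\dot\alpha=1$ afterwards, so that $\sigma\le\alpha\le C\sigma$. The function $\overline G=e^{C_0\sigma}k_{\eps\alpha}(z)$ satisfies, on $\RR^2$,
\[
\frac{(\partial_\sigma-\cL)\overline G}{\overline G}=C_0+\Delta v+N+(\dot\alpha-1)\Big(\frac{|z|^2}{4\eps\alpha^2}-\frac1\alpha\Big)-\frac{z\cdot(\nabla v(x)-\nabla v(\gamma_y))}{2\eps\alpha}.
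\]
Take $C_0=2L+\|\Delta v+N\|_\infty$. The right-hand side is nonnegative for $\sigma<\sigma_1$. By concavity it is also nonnegative for $\sigma>\sigma_1$, $|z|\le\varrho$. For $\sigma_1<\sigma\le\ell^2$ and $|z|\ge\varrho$,
\[
(\partial_\sigma-\cL)\overline G\ge-\frac{L|z|^2}{2\eps\alpha}\,\overline G\ge-Ce^{-1/(C\eps\ell^2)}.
\]
Duhamel's formula and \eqref{decay} give $G\le\overline G+C\mathbf 1_{\{\sigma\ge1\}}e^{-1/(C\eps\ell^2)}$ for $\sigma\le\ell^2$. Multiplying by $e^{\delta\sigma}P$ and convolving with $k_a$ proves the first bound. The second follows from the first at $\sigma=1$, $a=0$ (which holds on all of $\RR^2$) and from \eqref{decay}.

(b) We have $\cL(e^{v/2\eps}\phi)=e^{v/2\eps}(\eps\Delta\phi-W\phi)$, with $W=|\nabla v|^2/4\eps+\Delta v/2+N$. Let $(B_\lambda)_{0\le\lambda\le1}$ be a standard Brownian bridge in $\RR^2$. The Feynman--Kac formula \cite{Si} gives $g_0=k_{\eps\sigma}(x-y)A_0(x)$, with
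\[
A_0(x)=e^{\delta\sigma}P(x)\,e^{\frac{v(x)-v(y)}{2\eps}}\,\EE\exp\Big(-\sigma\int_0^1W\big(y+\lambda(x-y)+\sqrt{2\eps\sigma}\,B_\lambda\big)\ud\lambda\Big).
\]
The derivatives of $W$ are bounded by $C/\eps$. Differentiating under the expectation proves the bounds for $A_0$ on $\RR^2$. For $a>0$, completing the square gives
\[
A_a(x)=(k_{a\eps\sigma/s}*A_0)\Big(y+\frac{\eps\sigma}s(x-y)\Big),
\]
and the bounds carry over since $\eps\sigma/s\le1$.
\end{proof}

We record some consequences, for $0\le j\le3$. Recall that $|\nabla^jk_s(x)|\le C(s^{-1/2}+|x|/s)^jk_s(x)$. For $\sigma\le1$ we have $|x-y|\le|z|+C\sigma\le|z|+Cs/\eps$, and for $\sigma\geq1$ we have $|x-y|/s\le C/\eps$. Therefore
\begin{align}
|\nabla^jg_a|&\le C(s^{-1/2}+\eps^{-1})^j\,s^{-1}e^{-|z|^2/Cs}&&(\sigma\le1),\label{short}\\
|\nabla^jg_a|&\le C(\sigma/\eps)^jg_a\le C\eps^{-j-1}e^{-\kappa\sigma/2}&&(\sigma\ge1).\label{long}
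\end{align}
Suppose that $|x-y|\ge\lambda$ with $0<\lambda\le\eps$, and that $\sigma\le1$. Then either $|z|\ge\lambda/2$, or $\sigma\ge\lambda/C$ and hence $s\ge\lambda^2/C$. In both cases \eqref{short} is at most $C\lambda^{-j-2}$. Thus, for all $\sigma$,
\begin{equation}\label{off}
|\nabla^jg_a|\le C\lambda^{-j-2}e^{-\kappa\sigma/2}\qquad\text{if }|x-y|\ge\lambda,\quad0<\lambda\le\eps .
\end{equation}
Finally, fix $\vartheta>0$. Lemma \ref{Lker}(a), \eqref{short} and \eqref{long} show that
\begin{equation}\label{neg}
g_a+|\nabla g_a|\le\frac{\negl}{(1+\sigma)^2}\qquad\text{if }\sigma\ge\ell^2,\ \text{ or if }\ |z|\ge\eps\text{ and }|z|^2\ge\eps^{-\vartheta}s .
\end{equation}

\subsection{From one ant to the colony}

Define on $[0,\infty)\times\RR^2$
\begin{align*}
\omega(t,x)&=\int_0^t\!\!\int_Fe^{-\delta\tau}g_0(\tau,x,y)f(t-\tau,y)\ud y\ud\tau,\\
\tilde p(t,x)&=\int_0^t\!\!\int_Fe^{-\delta\tau}\Big(\int_0^\tau g_{D(\tau-\sigma)}(\sigma,x,y)\ud\sigma\Big)f(t-\tau,y)\ud y\ud\tau,
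\end{align*}
and let $\bar p$ be given by the second formula with $D$ replaced by $0$. These functions are nonnegative, vanish at $t=0$, and solve
\[
\partial_t\omega=\eps\Delta\omega+\bb\cdot\nabla\omega-\mu\omega+Pf,\qquad
\partial_t\tilde p-D\Delta\tilde p+\delta\tilde p=\omega,\qquad
\partial_t\bar p+\delta\bar p=\omega .
\]
The next lemma is the core of the paper.

\begin{lemma}\label{Lkey}
Outside $\overline F$, the function $\bar p$ is smooth and satisfies, at every time,
\begin{equation}\label{key}
\eps\Delta\bar p+\bb\cdot\nabla\bar p\ge\kappa\bar p,\qquad\partial_t\bar p\ge-\delta\bar p .
\end{equation}
\end{lemma}

\begin{proof}
Outside $\overline F$, $\omega$ solves a homogeneous parabolic equation with smooth, time-independent coefficients and zero initial data. Hence $\bar p(t)=\int_0^te^{-\delta\tau}\omega(t-\tau)\ud\tau$ solves the same equation. Eliminating $\partial_t\bar p=\omega-\delta\bar p$, we find
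\[
\eps\Delta\bar p+\bb\cdot\nabla\bar p=(\mu-\delta)\bar p+\omega .
\]
Both inequalities follow from $\omega\ge0$ and $\mu-\delta\ge\kappa$.
\end{proof}

\begin{lemma}\label{Lfield}
For $t\ge0$ and $x\in\overline\Omega$ the following hold.
\begin{itemize}
\item[(a)] If $x\notin\cT$, then $\omega,\tilde p,\bar p$ and their gradients are negligible.
\item[(b)] If $d(x)\ge\lambda$ with $0<\lambda\le\eps$, then
\[
\bar p\le C\lambda^{-2},\qquad|\nabla\tilde p|\le C\lambda^{-3},\qquad|\nabla\tilde p-\nabla\bar p|\le CD\lambda^{-5}.
\]
\item[(c)] If $d(x)\ge0$, then $\nu\cdot\nabla\tilde p\le C\ell\eps^{-2}$.
\item[(d)] $|\nabla\tilde p|\le C\eps^{-1}\sqrt{c_o/D}$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case we bound the kernel and then use \eqref{J}.

(a) Here $|z|\ge\eps^\theta/2$. If $\tau\le\ell^2$, then $s\le\eps\ell^2$, and \eqref{neg} applies because $\theta<1/2$. If $\tau\ge\ell^2$, we use \eqref{off} with $\lambda=\eps$, and the fact that $e^{-\delta\tau/2}$ is negligible.

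(b) This follows from \eqref{off}. For the last bound we write $\nabla g_a-\nabla g_0=\int_0^a\nabla\Delta g_{a'}\ud a'$, with $a\le D\tau$.

(c) Since $\nu\cdot(x-y)\ge0$ for $y\in F$, Lemma \ref{Lker}(b) gives $\nu\cdot\nabla g_a\le C(1+\sigma)\eps^{-1}g_a$. With $a=D(\tau-\sigma)$ we have $\int_0^\tau s^{-1}\ud\sigma=\log(\eps/D)/(\eps-D)$. By Lemma \ref{Lker}(a), it follows that $\int_0^\tau(1+\sigma)g_a\ud\sigma\le C\ell/\eps$.

(d) Similarly, $\int_0^\tau s^{-3/2}\ud\sigma\le C\eps^{-1}(D\tau)^{-1/2}$. So \eqref{short} and \eqref{long} give
\[
|\nabla\tilde p|\le\frac C{\eps\sqrt D}\int_0^t\tau^{-1/2}e^{-\delta\tau}J(t-\tau)\ud\tau+\frac{C\ell}{\eps^2}.
\]
The integral is at most $C\sqrt{c_o}$: use the first bound of \eqref{J} for $\tau\le1/c_o$, and the second for $\tau\ge1/c_o$.
\end{proof}

We now show that the boundary and the initial data can be forgotten after the time
\[
t_o=\ell^2+\delta^{-1}\log(1+\|w_o\|_\infty+\|p_o\|_\infty).
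\]

\begin{lemma}\label{Lforget}
For $t\ge t_o$, the differences $Pw-\omega$ and $\nabla p-\nabla\tilde p$ are negligible on $\overline\Omega$.
\end{lemma}

\begin{proof}
Fix $\Xi\in C_c^\infty(\Omega)$ equal to $1$ near $\Gamma$. By \eqref{conj} and Lemma \ref{Lfield}(a), the function $Z_1=Pw-\Xi\omega$ satisfies
\[
\partial_tZ_1-\eps\Delta Z_1-\bb\cdot\nabla Z_1+\mu Z_1=\negl,\qquad
\eps\,\partial_\nn Z_1=(\partial_\nn v+\eps\,\partial_\nn\log P)Z_1 .
\]
The boundary coefficient is negative by hypothesis {\it(i)}. The maximum principle therefore gives
\[
\|Z_1(t)\|_\infty\le Ce^{-(\delta+\kappa)t}\|w_o\|_\infty+\negl .
\]
Next, $Z_2=p-\Xi\tilde p$ solves $\partial_tZ_2-D\Delta Z_2+\delta Z_2=Z_1+\negl$ with Neumann conditions. The Neumann heat semigroup satisfies $\|\nabla e^{t\Delta}\phi\|_\infty\le C(1+t^{-1/2})\|\phi\|_\infty$; see \cite[Lemma 1.3]{Wi}. Thus, for $t\ge1$,
\[
\|\nabla Z_2(t)\|_\infty\le CD^{-1/2}\big(e^{-\delta t}(\|w_o\|_\infty+\|p_o\|_\infty)+\negl\big).
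\]
Since $D=\eps^\beta$, both bounds are negligible for $t\ge t_o$. Lemma \ref{Lfield}(a) allows us to remove $\Xi$.
\end{proof}

\subsection{The pheromone behind the food}

Inequality \eqref{key} will guide the foragers where the pheromone is strong. To start a trail we also need a way to the food that remains open for every pheromone field. We find it on the side of $F$ opposite to the nest. Let
\[
e=\frac{\nabla v(0)}{|\nabla v(0)|},\qquad R=\eps^{3/4}.
\]

\begin{lemma}\label{Lback}
There is a fixed $r_o\in(0,1/32]$, which can be taken as small as desired, with the following property. Let $\rho<|x|\le r_o$ and $\nu(x)\cdot e\le-1/2$.
\begin{itemize}
\item[(a)] If $d(x)\ge R$, then $\nabla\bar p(t,x)$ is negligible.
\item[(b)] If $d(x)\le R$ and $|\xi|\le d(x)/8R$, then $(\nu(x)+\xi)\cdot\nabla\bar p(t,x)\le\negl$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $\sigma_0\in(0,1]$ such that $|\nabla v(\gamma_y(\sigma))-\nabla v(0)|\le|\nabla v(0)|/4$ for $y\in F$ and $\sigma\le\sigma_0$. For such $\sigma$,
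\[
|z|\ge\nu\cdot z\ge\nu\cdot(x-y)+\tfrac14|\nabla v(0)|\sigma\ge\sigma/C,\qquad|x-y|\le|z|+C\sigma\le C|z| .
\]
For $\sigma\ge\sigma_0$ we have $v(\gamma_y(\sigma))\ge v(0)+1/C$, so $|z|\ge1/C$ if $r_o$ is small. In all cases,
\[
|z|\ge\big(|x-y|+\min(\sigma,1)\big)/C .
\]
Suppose that $|x-y|+\sigma\ge R$ and $\sigma\le\ell^2$. Then $|z|\ge R/C$ and $|z|^2/(\eps\sigma)\ge R/(C\eps)$. By \eqref{neg}, all pairs $(\sigma,y)$ with $|x-y|+\sigma\ge R$ together make a negligible contribution to $\nabla\bar p$. This proves (a).

For the remaining pairs, Lemma \ref{Lker}(b) gives
\[
\nabla\log g_0=-\frac{x-y}{2\eps\sigma}+\frac{\nabla v(x)}{2\eps}+O(\eps^{-1/4}).
\]
In case (b) we have $(\nu+\xi)\cdot(x-y)\ge d(x)-|\xi|R\ge0$ and $(\nu+\xi)\cdot\nabla v(x)\le-|\nabla v(0)|/4$. Hence $(\nu+\xi)\cdot\nabla g_0\le0$ for these pairs.
\end{proof}

\section{Analysis of the foraging population}\label{S4}

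In this section $\eps^{-3}\le\chi\le D^{-1/17}$, and all times are at least $t_o$. We set
\[
\eta=D^{1/17}\le\eps^3,\qquad r=\eta^3,\qquad r'=\eta^2,\qquad q=\chi\bar p .
\]
Since $\chi Dr^{-5}\le\eta$, Lemmas \ref{Lfield} and \ref{Lforget} give
\begin{equation}\label{drift}
\begin{gathered}
|\chi\nabla p-\nabla q|\le\tfrac12\quad\text{and}\quad q\le\eps^{-C}\quad\text{where }d\ge r,\\
q+|\chi\nabla p|=\negl\quad\text{outside }\cT .
\end{gathered}
\end{equation}

Under $\PP_{t,x}$, let $X$ be the diffusion with generator $\Delta+\chi\nabla p\cdot\nabla$, started from $x$ at time $t$, normally reflected at $\partial\Omega$ \cite{LS}, and killed at rate $c(X)$. Its lifetime $\zeta$ is the time the forager needs to pick up food. This time and all stopping times are counted from $t$. We write
\[
\cA=\partial_t+\Delta+\chi\nabla p\cdot\nabla .
\]
We shall apply Dynkin's formula to functions of class $C^{1,1}$, which is legitimate for a nondegenerate diffusion with bounded drift \cite[Ch.~2]{Kr}. Duhamel's formula for the first equation of \eqref{RF} reads
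\begin{equation}\label{rep}
\begin{split}
\int_\Omega u(t)\ud x={}&\int_\Omega u(t_o,x)\,\PP_{t_o,x}(\zeta>t-t_o)\ud x\\
&+\int_{t_o}^t\!\int_\Omega(Nw)(t',x)\,\PP_{t',x}(\zeta>t-t')\ud x\ud t' .
\end{split}
\end{equation}

\subsection{From the nest to the food}

We begin with the last stage of the trip. At the edge of $F$ the drift can be very large, but it cannot prevent loading.

\begin{lemma}\label{Lload}
Let $d(x)\le r$, and let $\tau$ be the first time at which $d(X)=r'$. Then
\[
\EE_{t,x}[\tau\wedge\zeta]+\PP_{t,x}(\tau<\zeta)\le C\eps^3 .
\]
\end{lemma}

\begin{proof}
For a function $\psi=\psi(d(x))$ we have $\cA\psi=\psi''+V\psi'$, with $V=1/|x|+\chi\,\nu\cdot\nabla p$. Let $h=D/\sqrt{c_o}\le D^3$. Lemma \ref{Lfield}(c),(d), Lemma \ref{Lforget} and $\chi\le1/\eta$ give
\[
V\le1/r'\quad\text{for }0\le d\le r',\qquad V\le1/h\quad\text{for }-h\le d\le0 .
\]
Define a $C^{1,1}$ function $\psi$ by $\psi=7/(c_or'h)$ for $d\le-h$, and
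\[
\psi'=\frac3{r'}\Big(1+\frac dh\Big)\ \text{ on }[-h,0],\qquad\psi'=\frac3{r'}e^{-2d/r'}\ \text{ on }[0,r'].
\]
Where $0<d<r'$ we have $\cA\psi\le-\psi'/r'\le-1$. In $F$ we have $\cA\psi-c\psi\le6/(r'h)-7/(r'h)\le-1$. Moreover $\psi(r')\ge\frac32(1-e^{-2})\ge1$. By Dynkin's formula, the quantity to be estimated is at most
\[
\psi(r)\le\frac7{r'D\sqrt{c_o}}+\frac{3(h+r)}{r'}\le C\eta.\qedhere
\]
\end{proof}

We now use the elliptic inequality. By \eqref{key} and \eqref{drift}, wherever $d\ge r$,
\[
\cA q\ge\Big(\frac\kappa\eps-\delta\Big)q+|\nabla q|^2-\frac C\eps|\nabla q|
\ge\frac\kappa{2\eps}q+\frac12|\nabla q|^2-\frac{C_1}{\eps^2}.
\]
Set $K=4C_1/(\kappa\eps)$. Where in addition $q\ge K$, we get $\cA q\ge\kappa q/4\eps+|\nabla q|^2/2$, and therefore
\begin{equation}\label{Lyap}
\cA\log q\ge\frac\kappa{4\eps},\qquad\cA\,e^{-q/2}\le0 .
\end{equation}
We call \emph{marked} the points of the set
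\[
\cM=\{(t,x):\ t\ge t_o,\text{ and }d(x)\le r\text{ or }q(t,x)\ge2K\}.
\]

\begin{proposition}\label{Pfollow}
Let $(t,x)\in\cM$. There is a stopping time $\tau\le\zeta$ such that $X$ stays in $\cT$ up to time $\tau$, and
\[
\EE_{t,x}\tau\le C\eps\ell,\qquad\PP_{t,x}(\tau<\zeta)\le C\eps^3 .
\]
\end{proposition}

\begin{proof}
If $d(x)\le r$, this is Lemma \ref{Lload}. Otherwise let $\tau_1$ be the first time at which $d=r$ or $q=K$ along the path. Up to $\tau_1$ the path is in $\cT\setminus\overline F$, by \eqref{drift}, so it is neither reflected nor killed. The first inequality of \eqref{Lyap} and the bound $q\le\eps^{-C}$ give $\EE\tau_1\le C\eps\ell$. The second shows that $q=K$ at time $\tau_1$ with probability at most $e^{-K/2}$, which is negligible. On that event we set $\tau=\tau_1$. On its complement we apply Lemma \ref{Lload} from time $\tau_1$ on, noting that $\{d\le r'\}\subset\cT$.
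\end{proof}

Almost all ants unload at marked points, because they mark the ground on which they stand.

\begin{lemma}\label{Lmark}
For $t\ge t_o$, we have $\displaystyle\int_t^{t+1}\!\!\int_\Omega Nw\,\mathbf 1_{\{q<2K\}}\ud x\ud t'\le C\eps^2$.
\end{lemma}

\begin{proof}
For almost every $x$ and $t$, $\partial_t\min(q,2K)=(\chi\omega-\delta q)\mathbf 1_{\{q<2K\}}$. Hence
\[
\chi\int_t^{t+1}\omega\,\mathbf 1_{\{q<2K\}}\ud t'\le2K(1+\delta).
\]
Integrate over $\Omega$, and use $Nw\le C\omega+\negl$ and $K/\chi\le C\eps^2$.
\end{proof}

\subsection{From the arena to the trail}

The next estimate is uniform over all the pheromone fields that the colony can produce. It accounts both for the birth of the trail and for the recapture of lost ants.

\begin{proposition}\label{Precruit}
There is a time $T_r=C\ell/\eps$ such that
\[
\PP_{t,x}(\zeta>a)\le2e^{-a/T_r}\qquad\text{for all }t\ge t_o,\ x\in\overline\Omega,\ a\ge0 .
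\]
\end{proposition}

\begin{proof}
Fix an open neighborhood $U$ of $\Gamma$, with $\overline U\subset\Omega$, such that $x_N$ is the only critical point of $v$ in $\overline U$. Let $B_o=B(-r_oe/4,\,r_o/16)$. We take $r_o$ so small that $B(0,2r_o)\subset\Omega$ and $v<v(0)$ on $\overline{B_o}$. Since $v\ge v(0)$ on $\Gamma$, the ball $\overline{B_o}$ does not meet $\Gamma$.

\smallskip\noindent\emph{Step 1: From $U$, the forager reaches $\cM$ or leaves $U$ in mean time at most $C$.}
The first inequality of \eqref{key} reads $\eps\Delta q-\nabla v\cdot\nabla q\ge\kappa q+2\eps\nabla\log P\cdot\nabla q$. Together with the second one and \eqref{drift}, it gives, outside $\cM$,
\begin{align*}
\cA(\eps q-v)&\ge(\kappa-\eps\delta)q+\eps|\nabla q|^2-C\eps|\nabla q|-|\nabla v|-\Delta v\\
&\ge\tfrac\eps2|\nabla q|^2-|\nabla v|-\Delta v-C\eps .
\end{align*}
Let $Z=e^{\Lambda(\eps q-v)}$, with $\Lambda$ fixed. Since $|\eps\nabla q-\nabla v|^2\ge\frac12|\nabla v|^2-\eps^2|\nabla q|^2$, we obtain, for $\Lambda\eps\le1/2$,
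\[
\frac{\cA Z}{\Lambda Z}=\cA(\eps q-v)+\Lambda|\eps\nabla q-\nabla v|^2\ge\frac\Lambda2|\nabla v|^2-|\nabla v|-\Delta v-C\eps .
\]
As $\Delta v(x_N)<0$, we can choose $\Lambda$ so that the right-hand side is at least $1/C$ on $\overline U$. Outside $\cM$ we have $0\le\eps q\le2\eps K\le C$, so $1/C\le Z\le C$. Thus $Z$ is bounded and $\cA Z\ge1/C$. The claim follows from Dynkin's formula.

\smallskip\noindent\emph{Step 2: From $\overline\Omega\setminus U$, the forager is in $B_o$ at time $1$ with probability at least $1/C$.}
A simple arc contained in $\Omega$ does not disconnect it. So the compact set $(\overline\Omega\setminus U)\cup\overline{B_o}$ lies in a connected, relatively open set $O\subset\overline\Omega$ at positive distance from $\Gamma$. Consider the event that the path stays in $O$ up to time $1$ and is then in $B_o$. For reflected Brownian motion, its probability is a positive continuous function of the starting point in $O$, which does not depend on $\eps$. It is therefore bounded below on $\overline\Omega\setminus U$. In $O$ we have $c=0$ and $|\chi\nabla p|\le1$, by \eqref{drift}. Girsanov's theorem and the Cauchy--Schwarz inequality transfer the lower bound to $X$.

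\smallskip\noindent\emph{Step 3: From $B_o$, the hitting time $\tau_F$ of $\{d\le r\}$ satisfies $\EE e^{-\tau_F}\ge\eps/3$.}
Use polar coordinates $(|x|,\vartheta)$, with $\vartheta=0$ in the direction $-e$. On the sector
\[
\cC=\{\rho+r<|x|<r_o,\ |\vartheta|<\pi/3\}
\]
consider $\phi=\phi_0+\Theta(d(x))$, where, with $M=48R/\rho=48\eps^{1/4}$,
\[
\phi_0=\rho^2\Big(\frac{\cos2\vartheta}{|x|^2}+\frac8{|x|}-\frac2{r_o^2}\Big),\qquad
\Theta(d)=M\int_d^\infty\Big(\frac1\lambda-\frac1{2R}\Big)_+\ud\lambda .
\]
Since $r_o\le1/32$, we have in $\cC$
\[
\Delta\phi_0=8\rho^2|x|^{-3},\qquad|\nabla\phi_0|\le3\rho^2|x|^{-3},\qquad\phi_0\le2\rho^2|x|^{-2}\le\rho^2|x|^{-3}.
\]
The function $\Theta$ vanishes for $d\ge2R$. For $r\le d<2R$ it satisfies
\[
\Theta''=M/d^2,\qquad|\Theta'|\le M/d,\qquad0\le\Theta\le C\eps^{1/4}\ell\le1/16 .
\]
As $R\ll\rho$, it follows that $\Theta''\ge(1+1/\rho)|\Theta'|+\Theta$. Altogether,
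\begin{equation}\label{bar}
\Delta\phi-|\nabla\phi|-\phi\ge0\qquad\text{a.e. in }\cC .
\end{equation}

We claim that $\chi\nabla p\cdot\nabla\phi\ge-|\nabla\phi|$ in $\cC$. Where $d\ge R$, Lemma \ref{Lback}(a) and \eqref{drift} give $|\chi\nabla p|\le1$. Where $d\le R$, we have $|\Theta'|\ge M/2d$ and $|\nabla\phi_0|\le3/\rho$. Hence $\nabla\phi=-|\Theta'|(\nu+\xi)$ with $|\xi|\le d/8R$, and the claim follows from Lemma \ref{Lback}(b) and \eqref{drift}. Combined with \eqref{bar}, it gives $\cA\phi\ge\phi$ in $\cC$.

On the lateral sides of $\cC$ we have $\phi_0\le-\rho^2/4|x|^2$. This is at most $-1/16$ wherever $\Theta\neq0$, so $\phi\le0$ on these sides. Also $\phi\le0$ on the outer arc, and $\phi\le3$ on the inner arc. On $B_o$ we have $|x|\le5r_o/16$ and $\cos2\vartheta\ge7/8$, so $\phi\ge\rho^2=\eps$. Dynkin's formula for $e^{-t}\phi$, up to the exit time from $\cC$, now gives $\eps\le3\,\EE e^{-\tau_F}$.

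\smallskip\noindent\emph{Step 4: Conclusion.}
Let $\tau_\cM$ be the hitting time of $\cM$. No killing occurs before it. Steps 1--3, Jensen's inequality and the strong Markov property give $\EE_{t,x}e^{-\tau_\cM}\ge\eps/C$ for every starting point. From $\cM$, Proposition \ref{Pfollow} gives $\EE e^{-\zeta}\ge1/2$. Hence $\EE_{t,x}e^{-\zeta}\ge\eps/C$, and so
\[
\PP_{t,x}(\zeta\le2\ell)\ge\eps/C-\eps^2\ge\eps/2C
\]
for all $t\ge t_o$ and $x\in\overline\Omega$. The proposition follows by applying the Markov property at the multiples of $2\ell$.
\end{proof}

\section{Long time behavior of the colony}\label{S5}

\subsection{Large colonies: proof of Theorem \ref{T1}}

\noindent\emph{Step 1: Proof of (i).} For $(t',x)\in\cM$, Propositions \ref{Pfollow} and \ref{Precruit} give
\[
\EE_{t',x}\zeta\le C\eps\ell+C\eps^3T_r\le C\eps\ell .
\]
Consequently $\PP_{t',x}(\zeta>a)\le\pi(a):=\min(1,\,C\eps\ell/a,\,2e^{-a/T_r})$. Splitting the integral at $a=\eps\ell$ and $a=3\ell T_r$, we find $\int_0^\infty\pi(a)\ud a\le C\eps\ell^2$.

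We now go back to \eqref{rep}. Since $\int_\Omega Nw\ud x\le\|N\|_\infty$ at all times, the foragers created at marked points contribute at most $C\eps\ell^2$. By Lemma \ref{Lmark} and Proposition \ref{Precruit}, the other foragers created after $t_o$ contribute at most
\[
C\eps^2\sum_{n\ge0}e^{-n/T_r}\le C\eps^2T_r\le C\eps\ell .
\]
The first term of \eqref{rep} is at most $2\eps$ once $t\ge t_1:=t_o+\ell T_r$. Thus $\int_\Omega u(t)\ud x\le C\eps\ell^2$ for $t\ge t_1$. Outside $\cT$, the density $w$ is negligible by Lemmas \ref{Lfield}(a) and \ref{Lforget}. This proves (i) for all $t\ge t_1$. Note that $T_\star-t_1=\ell^3/\eps-\ell^2-C\ell^2/\eps$ tends to $+\infty$ as $\eps\to0$.

\smallskip\noindent\emph{Step 2: Proof of (ii).} By Lemma \ref{Lmark}, the foragers created at unmarked points during $[t,t+1]$ have mass at most $C\eps^2$. The others have mass at most $\|N\|_\infty$. By Proposition \ref{Pfollow}, each of them leaves $\cT$ before loading with probability at most $C\eps^3$.

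\smallskip\noindent\emph{Step 3: Proof of (iii).} Take any sequence $\eps_n\to0$, with admissible parameters, solutions, and times $t_n\ge T_\star$. Denote by $w_n(t)$ the density of returning ants at time $t_n+t$. By Step 1, estimate (i) holds on any fixed bounded interval of times $t\in\RR$ once $n$ is large.

Integrating the first equation of \eqref{RF} over $\Omega$ and using (i), we see that the time integrals of $\int uc\ud x$ and $\int Nw\ud x$ over such an interval differ by $o(1)$. Moreover, $uc$ is supported in $\overline F$, which shrinks to $\{0\}$. For $\varphi\in C_c^\infty(\Omega)$, the second equation therefore gives
\[
\Big[\int_\Omega\varphi\,w_n\ud x\Big]_{t'}^{t''}=\int_{t'}^{t''}\!\!\int_\Omega\big(\nabla v\cdot\nabla\varphi+N(\varphi(0)-\varphi)\big)w_n\ud x\ud t+o(1),
\]
locally uniformly in $t',t''$. By the Arzel\`a--Ascoli argument, a subsequence of $w_n(t)$ converges weakly, for every $t\in\RR$, to a weakly continuous family $(m_t)$. By (i), each $m_t$ is a probability measure on $\Gamma$, and
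\[
\partial_tm+\nabla\cdot(m\nabla v)+Nm=j(t)\,\delta_0,\qquad j(t)=\int N\ud m_t,\qquad t\in\RR ,
\]
where $\delta_0$ is the Dirac mass at the origin.

We solve this equation along characteristics from time $-T$. The flow carries the points of $\Gamma$ uniformly to $x_N$, where $N>0$. So the contribution of $m_{-T}$ vanishes as $T\to\infty$, and
\[
\int\varphi\ud m_t=\int_0^\infty j(t-\sigma)S(\sigma)\varphi(\gamma(\sigma))\ud\sigma\qquad\text{for all }\varphi\in C(\overline\Omega).
\]
Taking $\varphi=N$ gives $j(t)=\int_0^\infty j(t-\sigma)(-S'(\sigma))\ud\sigma$, and $-S'$ is a probability density. By the Choquet--Deny theorem \cite{CD}, a bounded continuous function on $\RR$ that equals its convolution with a probability density is constant. Hence $j$ is constant, and $\varphi=1$ gives $j=1/\tau_\star$.

The limit $m_0$ is thus the measure in (iii), whatever the sequence. This proves the uniform convergence. The statement on the delivery rate is the case $\varphi=N$.\qed

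\subsection{Small colonies: proof of Theorem \ref{T2}}

Let $\chi\le\eps^3$. Lemma \ref{Lfield}(b) with $\lambda=\eps$ and Lemma \ref{Lforget} give $|\chi\nabla p|\le C_2$ for $|x|\ge2\rho$ and $t\ge t_o$. Fix $r_1>0$ such that $N=0$ on $\overline{B(0,2r_1)}\subset\Omega$. Fix also a smooth function $H\ge0$, equal to $1$ on $[0,r_1]$ and to $0$ on $[2r_1,\infty)$. Define $\psi=0$ for $|x|\le2\rho$, and
\[
\psi(x)=\int_{2\rho}^{|x|}\frac{e^{C_2\lambda}}\lambda H(\lambda)\ud\lambda\qquad\text{for }|x|\ge2\rho .
\]
For $|x|\ge2r_1$, this function equals its maximum $\psi_\infty\ge\log(r_1/2\rho)\ge\ell/3$. For $|x|>2\rho$,
\[
\Delta\psi+\chi\nabla p\cdot\nabla\psi\ge\Delta\psi-C_2|\nabla\psi|=\frac{e^{C_2|x|}}{|x|}H'(|x|)\ge-C,
\]
and the singular part of $\Delta\psi$, on the circle $|x|=2\rho$, is a positive measure. Since $c\psi=0$, testing the first equation of \eqref{RF} with $\psi$ yields
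\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega u\psi\ud x\ge-C+\psi_\infty\int_\Omega Nw\ud x .
\]
We integrate over $[t,t+T]$, use $0\le\int_\Omega u\psi\ud x\le\psi_\infty$, and divide by $T\psi_\infty$.\qed

\end{document}
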